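\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Large solution-free sets via cap sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r(N)$ be the largest size of a subset of $\{1,\dots,N\}$ in which
\[3x+y=2z+2w\]
forces $x=y=z=w$. Hametner and Solymosi proved that $r(N)=\Omega(N^{0.5608687})$, using a configuration found by computer. We give a short proof of the slightly stronger bound $r(N)=\Omega(N^{0.561})$ that needs no computer. It uses base-$3$ expansions whose digits come from a classical cap in $\F_3^6$.
\end{abstract}

\maketitle

\section{Introduction}

We study the translation-invariant form
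\[L(x,y,z,w)=3x+y-2z-2w.\]
No nonempty proper subset of its coefficients sums to zero, so the trivial solutions of $L=0$ are those with $x=y=z=w$. A set of integers, or of integer vectors, is \emph{$L$-free} if it contains no other solutions. Let $r(N)$ be the largest size of an $L$-free subset of $[N]=\{1,\dots,N\}$.

Ruzsa \cite{Ruzsa} obtained $r(N)=\Omega(\sqrt N)$ from a parabola modulo a prime. The order of $r(N)$ is the subject of Problem 16 in Green's list \cite{Green}. Hametner and Solymosi \cite[Theorem 1]{HS} passed the square-root barrier by proving
\begin{equation}\label{eq:HS}
r(N)\ge N^{\log 15/(3\log 5)-o(1)},\qquad \frac{\log 15}{3\log 5}=0.5608687\ldots,
\end{equation}
and they report that Mehta independently found a similar bound. Their proof rests on a table of $15$ weighted points of $\F_5^3$ produced by AlphaEvolve. Every nontrivial solution among these points must satisfy an inequality, and a direct check runs through $15^3$ choices for three of the variables. We replace the table and the check by a short argument, which proves a little more than \eqref{eq:HS}.

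\begin{theorem}\label{thm:bound}
We have $r(N)=\Omega(N^{0.561})$.
\end{theorem}

The idea is to work modulo $3$, where $L$ becomes $y+z+w$. A \emph{cap} is a subset of $\F_3^n$ in which $y+z+w=0$ forces $y=z=w$. If base-$3$ digits are drawn from a cap, then the lowest digits of $y,z,w$ agree in any solution. The lowest digit of $x$ is seen only one place later, as a carry. By then the common digit of $y,z,w$ is known, so we can detect the carry with a few linear forms tailored to that digit. This last step is the new ingredient.

\medskip

The other ingredients are known. Fixing the number of occurrences of each letter goes back to Salem and Spencer \cite{SS}. Combining this with an ordering of the letters is the peeling method; see \cite{EHPS,KS,HS}. The passage from vectors to integers is the standard one of \cite{Behrend} and \cite[Lemma 2]{HS}. Our cap is due to Hill \cite{Hill}, and we use the coordinates of \cite{CF,Edel}, as presented in \cite[Section 2]{Tyrrell}. In related work, Cheong, Pham and Le Quang-Ham \cite{CPL} lift caps by base-$3$ expansions to avoid equilateral triangles, and Gyarmati \cite{Gyarmati} uses base $8$ to exceed the exponent $1/2$ for $x+5y=3z+3w$. The proof below does not rely on any result from these papers. Unlike the method of \cite{HS}, which covers many forms, it exploits the particular coefficients of $L$.

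\medskip

Section~\ref{sec:caps} turns caps into $L$-free sets. Section~\ref{sec:examples} applies this first to a two-point cap and then to Hill's cap, which gives Theorem~\ref{thm:bound}.

\section{Caps and solution-free sets}\label{sec:caps}

Let $C\subseteq\F_3^m$ be a cap with a total order. A \emph{test} for $c\in C$ is a list of linear forms $\lambda_1,\dots,\lambda_a,\mu_1,\dots,\mu_b$ on $\F_3^m$, where $a,b\ge0$, such that on the set
\[S_c=\{x\in C:\ x\le c\text{ and }\lambda_i(x)=\lambda_i(c)\text{ for all }i\}\]
each $\mu_j$ takes at most two values, and $c$ is the only $x\in S_c$ with $\mu_j(x)=\mu_j(c)$ for all $j$. The \emph{cost} of the test is $a+b/2$. Thus a test tells $c$ apart from all earlier points, and two-valued forms are half price.

\begin{theorem}\label{thm:caps}
Let $C\subseteq\F_3^m$ be an ordered cap, $m\ge1$, in which each point $c$ has a test of cost $\kappa(c)$. If $\alpha>0$ satisfies
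\[\theta:=\sum_{c\in C}3^{-\alpha(m+\kappa(c))}>1,\]
then $r(N)=\Omega(N^\alpha)$.
\end{theorem}

Call a cap $X\subseteq\F_3^n$ \emph{$k$-isolated} if for every $y\in X$ there is a linear map $\varphi_y:\F_3^n\to\F_3^k$ with $\varphi_y(x)\ne\varphi_y(y)$ for all $x\in X\setminus\{y\}$. The first lemma produces such a cap inside a power of $C$.

\begin{lemma}\label{lem:power}
Under the hypotheses of Theorem~\ref{thm:caps}, there are $n\ge1$, $k\ge0$ and a $k$-isolated cap $X\subseteq\F_3^n$ with $|X|\ge3^{\alpha(n+k)}$.
\end{lemma}

\begin{proof}
Let $n=m\ell$. Sort the words in $C^\ell\subseteq\F_3^n$ into at most $(\ell+1)^{|C|}$ classes, according to how often each letter occurs. Each class $X$ is a cap, and all its words have the same total cost $K_X$. Since $\theta^\ell=\sum_X|X|\,3^{-\alpha(n+K_X)}$, some class satisfies
\begin{equation}\label{eq:class}
|X|\ge\theta^\ell(\ell+1)^{-|C|}\,3^{\alpha(n+K_X)}.
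\end{equation}

Fix $y\in X$. For each letter $c$, split the positions $i$ with $y_i=c$ into pairs, with at most one left over. The components of $\varphi_y(x)$ are, for each $c$:
\begin{itemize}
\item $\lambda(x_i)$, for every $\lambda$ in the test for $c$ and every position $i$ with $y_i=c$;
\item $\mu(x_i)+\mu(x_{i'})$, for every $\mu$ in the test for $c$ and every pair $\{i,i'\}$, and $\mu(x_i)$ for a left-over position $i$.
\end{itemize}
Their number $k$ does not depend on $y$, and $k\le K_X+O(1)$ as $\ell\to\infty$. So \eqref{eq:class} gives $|X|\ge3^{\alpha(n+k)}$ for large $\ell$.

Suppose that $x\in X\setminus\{y\}$ and $\varphi_y(x)=\varphi_y(y)$. In the positions where $x$ and $y$ differ, both carry the same multiset of letters. Let $c$ be the largest of these letters, and let $I=\{i:y_i=c\}$. Then $x_i\le c$ for all $i\in I$, and $x_i\ne c$ for some $i\in I$. The $\lambda$-components show that $x_i\in S_c$ for all $i\in I$. Hence, for each $\mu$ in the test for $c$, the differences $\mu(x_i)-\mu(c)$ with $i\in I$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Two such differences sum to zero in $\F_3$ only if both vanish. The $\mu$-components therefore give $\mu(x_i)=\mu(c)$ for all $\mu$ and all $i\in I$. So $x_i=c$ for all $i\in I$, a contradiction.
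\end{proof}

The second lemma is the digit construction. For a vector $D$ over $\F_3$, let $\widetilde D$ be its lift with entries in $\{0,1,2\}$.

\begin{lemma}\label{lem:digits}
If $X\subseteq\F_3^n$ is a nonempty $k$-isolated cap, $n\ge1$, then $r(N)=\Omega\big(N^{\log_3|X|/(n+k)}\big)$.
\end{lemma}

\begin{proof}
To a word $u=(u_1,\dots,u_d)\in X^d$ attach the digits and the integer vector
\[D_j(u)=\Big(u_j,\ \sum_{i<j}\varphi_{u_i}(u_j)\Big)\in\F_3^{n+k},\qquad V(u)=\sum_{j=1}^d3^{j-1}\widetilde D_j(u).\]
Put $u_{d+1}=0$, so that $D_{d+1}(u)=0$. Clearly $V$ is injective. We claim that its image is $L$-free.

Suppose that $L(V(x),V(y),V(z),V(w))=0$, and that the four words agree before position $j\le d$. We show that they also agree at position $j$. The digits before position $j$ cancel. After division by $3^{j-1}$, reduction modulo $3$ gives $y_j+z_j+w_j=0$, so $y_j=z_j=w_j=:c$. Then $D_j(y)=D_j(z)=D_j(w)$, and the $j$th digits contribute exactly $3(\widetilde D_j(x)-\widetilde D_j(y))$. Dividing by $3$ once more and reducing modulo $3$, we get
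\[D_j(x)-D_j(y)+D_{j+1}(y)+D_{j+1}(z)+D_{j+1}(w)=0.\]
With $\Phi=\sum_{i<j}\varphi_{y_i}$, $\delta=x_j-c$ and $\sigma=y_{j+1}+z_{j+1}+w_{j+1}$, this reads
\[\delta+\sigma=0,\qquad \Phi(\delta)+\Phi(\sigma)+\varphi_c(\sigma)=0.\]
Hence $\varphi_c(\delta)=0$, which forces $x_j=c$. The claim follows by induction on $j$.

Now let $M=4\cdot3^d$, and send $v\in V(X^d)$ to $1+\sum_i v_iM^{i-1}\in[M^{n+k}]$. This map is injective. On $V(X^d)$, every coordinate of a value of $L$ is smaller than $M$ in absolute value, so the map creates no new solutions. Thus $r(N)\ge|X|^d$ whenever $(4\cdot3^d)^{n+k}\le N$. Take the largest such $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
Apply Lemma~\ref{lem:digits} to the cap provided by Lemma~\ref{lem:power}.
\end{proof}

\section{Examples}\label{sec:examples}

Put $s=3^{-\alpha/2}$, and give a point of cost $\kappa$ the \emph{weight} $s^{2\kappa}$. The hypothesis of Theorem~\ref{thm:caps} says that the total weight of $C$ exceeds $s^{-2m}$.

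\subsection{A two-point cap}
In $C=\{0,1\}\subseteq\F_3$, the first point has cost $0$ and the second has cost $1/2$. The condition $s^2(1+s)>1$ holds for $\alpha=0.51$. So this cap already improves on Ruzsa's bound.

\subsection{Hill's cap}
Call the following ten subsets of $[6]$ \emph{blocks}:
\[123,\ 234,\ 135,\ 126,\qquad 145,\ 146,\ 346,\ 356,\ 256,\ 245.\]
They are the faces of an icosahedron with antipodal points identified. No two are disjoint. The blocks through any one element become the edges of a pentagon when that element is deleted. For the elements $1,\dots,6$, these pentagons are
\[(23546),\quad(13456),\quad(12465),\quad(15236),\quad(13624),\quad(12534).\]
Let $R\subseteq\F_3^6$ consist of the $32$ vectors in $\{\pm1\}^6$ with an even number of minus signs. Let $C$ consist of $R$ and the $80$ vectors whose support is a block. Note that $C=-C$.

We recall why $C$ is a cap. Suppose that three of its points sum to zero. Then no coordinate is nonzero in exactly one of them, and in a coordinate where all three are nonzero they are equal. So it suffices to show that the three supports coincide.
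\begin{itemize}
\item If exactly two of the points lie in $R$, they agree on a block and differ in the other three coordinates. This contradicts parity.
\item If exactly one lies in $R$, the other two have blocks covering $[6]$. These blocks would be disjoint.
\item If none lies in $R$, there are nine nonzero entries. As nine is odd, some element lies in all three blocks. Deleting it leaves three edges of a pentagon, possibly repeated, with no vertex covered exactly once. These edges must coincide.
\end{itemize}

We also need one fact about the standard dot product on $\F_3^6$.

\begin{lemma}\label{lem:perp}
Let $v,v'\in C$ be orthogonal, and supported on blocks that share exactly two elements. Then the points of $C$ orthogonal to both are exactly $\pm v$ and $\pm v'$.
\end{lemma}

\begin{proof}
Let $T$ be the union of the two blocks, so $|T|=4$. Since $v\cdot v=v'\cdot v'=v\cdot v'=0$, the plane $U$ spanned by $v,v'$ is its own orthogonal complement in $\F_3^T$. Every nonzero $u\in U$ has $u\cdot u=0$, and so has exactly three nonzero entries. If $x\in C$ is orthogonal to $U$, its restriction to $T$ lies in $U$. This restriction is nonzero, as only two coordinates lie outside $T$. Hence $x$ has exactly three nonzero entries in $T$. So $x\notin R$, and $x$ equals its restriction. Finally, $\pm v\pm v'\notin C$, because $C=-C$ is a cap.
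\end{proof}

\subsection{$3x+y=2z+2w$ and the exponent $0.561$}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We order $C$ in three stages. In the first and the last, we list points in consecutive pairs $v,-v$ and use the following rule.
\begin{enumerate}
\item[$(*)$] If $a$ linear forms vanish at $v$ and have no common zero among the points of $C$ before $v$, then the pair $v,-v$ can be given total weight $s^{2a}(1+s)$.
\end{enumerate}
Indeed, these forms are a test for $v$. For $-v$, add as $\mu$ any form that is nonzero at $v$.

\medskip

\emph{Stage 1: the $16$ pairs in $R$.} Differences of points of $R$ include all $e_i+e_j$ with $i\neq j$, so $R$ contains a basis $v_1,\dots,v_6$ of $\F_3^6$. List these six pairs first. The first has weight $1+s$, by $(*)$ with $a=0$. For $i\ge2$, the $i$th form of the dual basis vanishes on all earlier pairs. It serves as a single $\mu$ for $v_i$ and as a single $\lambda$ for $-v_i$, giving weight $s+s^2$.

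Two points of $R$ that differ in $h\in\{0,2,4,6\}$ places have dot product $6-2h$. So they are orthogonal only if they are equal or opposite. Thus $(*)$ applies to each of the other ten pairs, with the single form $x\mapsto x\cdot v$. This stage has weight
\[(1+s)(1+5s+10s^2).\]

\emph{Stage 2: the blocks $123,\ 234,\ 135,\ 126$, in this order.} The coordinates $x_4,x_1,x_2,x_3$, respectively, vanish on the current block and at no point of $R$ or of an earlier block. Use this coordinate as $\lambda$. List the eight points on the block by increasing number of minus signs, and let the $\mu$'s of a point be the coordinates in which it equals $-1$. A point with $b$ minus signs then has a test of cost $1+b/2$. This stage has weight
\[4s^2(1+s)^3.\]

\emph{Stage 3: the $24$ pairs on the blocks $145,\ 146,\ 346,\ 356,\ 256,\ 245$.} In this cyclic order, consecutive blocks share two elements. Join two pairs if they are orthogonal and lie on consecutive blocks.

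This graph is connected. Indeed, each $v$ has a neighbour on each of the two adjacent blocks, obtained by copying one shared entry and negating the other. It keeps that neighbour when we change the sign of its unshared entry. The two adjacent blocks leave different entries unshared, and these two sign changes connect all four pairs on the block of $v$.

Fix a root, and list the pairs by decreasing distance from it. Every pair $\pm v$ other than the root has a later neighbour $\pm v'$. By Lemma~\ref{lem:perp}, rule $(*)$ applies with the two forms $x\cdot v$ and $x\cdot v'$. For the root, take any neighbour $\pm v'$ and add a third form that vanishes at $v$ but not at $v'$. This stage has weight
\[(1+s)(23s^4+s^6).\]

Adding the three stages, the total weight of $C$ is
\[P(s)=(1+s)(1+5s+14s^2+8s^3+27s^4+s^6).\]
For $\alpha=0.561$ we have $s=3^{-0.2805}>0.7347$, so $P(s)>40.6$ and $s^{12}>0.0247$. Therefore
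\[s^{12}P(s)>0.0247\cdot40.6>1,\]
and Theorem~\ref{thm:caps} gives $r(N)=\Omega(N^{0.561})$.
\end{proof}

\section*{Computational and AI Assistance}
This note was written by an AI system. No program was run to find or to verify any part of the proof.

\begin{thebibliography}{EHPS24}

\bibitem[Beh46]{Behrend}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Natl. Acad. Sci. USA \textbf{32} (1946), 331--332.

\bibitem[CF94]{CF}
A.~R. Calderbank and P.~C. Fishburn, \emph{Maximal three-independent subsets of $\{0,1,2\}^n$}, Des. Codes Cryptogr. \textbf{4} (1994), 203--211.

\bibitem[CPL26]{CPL}
D.~Cheong, T.~Pham and Le Quang-Ham, \emph{Equilateral-triangle-free sets in finite planes}, arXiv:2611.20408 (2026).

\bibitem[Ede04]{Edel}
Y.~Edel, \emph{Extensions of generalized product caps}, Des. Codes Cryptogr. \textbf{31} (2004), 5--14.

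\bibitem[EHPS24]{EHPS}
C.~Elsholtz, Z.~Hunter, L.~Proske and L.~Sauermann, \emph{Improving Behrend's construction: Sets without arithmetic progressions in integers and over finite fields}, arXiv:2406.12290 (2024).

\bibitem[Gre]{Green}
B.~Green, \emph{100 open problems}, \url{https://people.maths.ox.ac.uk/greenbj/papers/open-problems.pdf}.

\bibitem[Gya26]{Gyarmati}
K.~Gyarmati, \emph{Translation-invariant equations in $\F_p^n$ and groups}, arXiv:2610.09887 (2026).

\bibitem[HS26]{HS}
P.~Hametner and J.~Solymosi, \emph{Large solution-free sets via combinatorial degenerations}, arXiv:2609.13972 (2026).

\bibitem[Hil73]{Hill}
R.~Hill, \emph{On the largest size of cap in $S_{5,3}$}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. \textbf{54} (1973), 378--384.

\bibitem[KS26]{KS}
G.~K\'arolyi and J.~Solymosi, \emph{A Salem--Spencer-type construction for large subsets of integer grids with no isosceles right triangles}, arXiv:2607.22828 (2026).

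\bibitem[Ruz93]{Ruzsa}
I.~Z. Ruzsa, \emph{Solving a linear equation in a set of integers. I}, Acta Arith. \textbf{65} (1993), 259--282.

\bibitem[SS42]{SS}
R.~Salem and D.~C. Spencer, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Natl. Acad. Sci. USA \textbf{28} (1942), 561--563.

\bibitem[Tyr23]{Tyrrell}
F.~Tyrrell, \emph{New lower bounds for cap sets}, Discrete Anal. (2023), Paper No.~20.

\end{thebibliography}

\end{document}
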